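\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times,hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pois}{Pois}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of BP uniqueness and boundary irrelevance\\ for the Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the $q$-ary Potts broadcast model with eigenvalue $\lambda$ on a regular or Poisson tree with mean offspring $d$. Gu and Polyanskiy proved boundary irrelevance and global stability of the belief propagation (BP) fixed point when $d\lambda^2<q^{-2}$ or $d\lambda^2>1+C\max\{\lambda,q^{-1}\}\log q$. Their proof develops a theory of $q$-ary symmetric channels and compares Hessians for two potential functions.

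We give a short, self-contained proof of this theorem, with $C=54$, that needs neither tool. Draw two colorings from the posterior, and reveal the two colors at every vertex without saying which coloring has which. The observations cancel, and an Ising model with no external field remains. The influence of the boundary is therefore at most a weighted count of the paths along which the two colorings disagree. Both regimes follow by bounding the mean of this count.
\end{abstract}

\section{Introduction}

\paragraph{Stochastic block model.}
In the sparse stochastic block model (SBM), every vertex of a random graph belongs to one of $q$ hidden communities, and the chance of an edge depends on whether its endpoints share a community. A typical neighborhood looks like a randomly colored tree. As a result, the study of optimal recovery \cite{MNS16,MX16} and of the mutual information of the SBM \cite{ACGP21} leads to one question about trees: once noisy observations are available, does it help to learn the true colors far from the root?

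\paragraph{Broadcasting on trees.}
Let $T$ be a tree with root $\rho$ whose vertices have i.i.d.\ numbers $b$ of children, with either $b=d$ (the regular tree) or $b\sim\Pois(d)$ (the Poisson tree). Write $L_k$ for its $k$-th level and $T_k$ for the tree up to that level. Fix $q\ge2$ and $\lambda\in[-\frac1{q-1},1]$. The color $\sigma_\rho$ is uniform on $[q]$, and colors pass independently from parents to children through the Potts channel
\[
  P_\lambda(j|i)=\lambda\one\{i=j\}+\frac{1-\lambda}{q}.
\]
The quantity $d\lambda^2$ is called the signal-to-noise ratio (SNR).

All channels below have input alphabet $[q]$ and an arbitrary measurable output space. A channel $U$ is \emph{non-trivial} if $U(\cdot|i)$ depends on $i$. It is \emph{fully memoryless symmetric} (FMS) if the permutations $\gamma$ of $[q]$ act measurably on the output space in such a way that $U(\gamma F|\gamma(i))=U(F|i)$ for all $i$ and all measurable $F$.

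\paragraph{Belief propagation.}
For a channel $U$, the channel $\BP(U)$ draws $b$, sends its input through $b$ independent copies of $U\circ P_\lambda$, and returns the list of outputs. Thus $\BP^k(U)$ maps $\sigma_\rho$ to $T_k$ together with the colors on $L_k$ as seen through $U$. Channels \emph{converge weakly} if the laws of their posteriors, for a uniform input, do. Stability of the BP fixed point means that $\BP^k(U)$ has the same limit for every non-trivial FMS channel $U$. It implies that $\BP$ has at most one non-trivial FMS fixed point.

For $q=2$, stability was shown at large SNR in \cite{MNS16}, on a wider range in \cite{ACGP21}, and for all parameters in \cite{YP22}. For $q\ge3$, \cite{CS20} treated large SNR and channels $U$ near the identity $\Id$, and \cite{CS21} treated a class of asymmetric models. \cite{GP23} proved Theorem~\ref{thm:main} below. More recently, \cite{Lee26} studied a different limit, in which $q$ grows with the depth.

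\paragraph{Boundary irrelevance.}
Suppose that each color $\sigma_v$ is observed independently through a \emph{survey} channel $W$, with output $\omega_v$. Following \cite{ACGP21}, boundary irrelevance holds with respect to $W$ if
\begin{equation}\label{eq:bi}
  \lim_{k\to\infty}I(\sigma_\rho;\sigma_{L_k}\mid T_k,\omega_{T_k})=0.
\end{equation}

\paragraph{Our results.}
We give a new proof of the main theorem of Gu and Polyanskiy \cite[Theorem~1]{GP23}, which is stated there for some absolute constant $C$ in place of $54$. Logarithms are natural.

\begin{theorem}[Uniqueness of BP fixed point and boundary irrelevance]\label{thm:main}
On the regular or the Poisson tree, suppose that
\[
  d\lambda^2<q^{-2}\qquad\text{or}\qquad d\lambda^2>1+54\max\{\lambda,q^{-1}\}\log q.
\]
Then \eqref{eq:bi} holds for every non-trivial FMS channel $W$. Moreover, for every non-trivial FMS channel $U$, the sequences $\BP^k(U)$ and $\BP^k(\Id)$ converge weakly to a common limit.
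\end{theorem}

The proof covers both signs of $\lambda$, both trees and both conclusions at once, and it invokes no result from \cite{GP23}. That paper also shows that boundary irrelevance can fail when $d\lambda^2<1$. We do not revisit this separate result.

\paragraph{Our technique.}
The proof in \cite{GP23}, the only earlier one that we know, follows two BP trajectories ordered by degradation and shows that a potential gap between them contracts. It needs a structure theorem for FMS channels, a description of degradation by majorization, and one potential for each regime. Each potential must be shown strongly convex or concave, and its Hessians before and after $P_\lambda$ must be compared over the whole simplex, with a separate optimization for $\lambda<0$.

We replace all of this by one inequality (Proposition~\ref{prop:paths}). Take two independent samples, or \emph{replicas}, from the posterior, and condition on the unordered pair of colors at each vertex. The observations do not favor either order, so the orders form an Ising model with no field. Its edge correlations are $O(q|\lambda|)$, and they vanish next to any vertex where the replicas agree. The classical bound for the Ising model then gives a factor $O(q^2\lambda^2)$ per edge, summed over paths of disagreement. At low SNR this factor beats the growth of the tree. At high SNR a union bound shows that long paths of disagreement are rare.

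The ingredients have earlier sources. Paths of disagreement between independent samples are due to \cite{vdB93}. Conditioning on the overlap of two replicas is familiar in statistical mechanics \cite{SW86,vdBG13,Gan18}. Lemma~\ref{lem:ising} is a form of the bound of \cite{EKPS00}. The idea of measuring the side branches by their Bhattacharyya coefficient comes from \cite{ACGP21,GP23}. Lemma~\ref{lem:majority} is the second moment method of \cite{KS66}, applied to the same majority statistic as in \cite{GP23}; we count pairs of leaves instead of solving variance recursions. Our contribution is the reduction of the $q$-ary problem with observations to the binary problem without them, and the resulting proof by counting paths.

\paragraph{Structure of the paper.}
Section~\ref{sec:replicas} carries out the reduction to the Ising model. Section~\ref{sec:results} deduces Theorem~\ref{thm:main}. Appendices~\ref{app:ising} and~\ref{app:majority} prove the two classical estimates, and Appendix~\ref{app:discuss} comments on the scope of the method.

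\section{Replicas}\label{sec:replicas}

Fix arbitrary channels $W$ and $U$, and let $k\ge1$. Observe each vertex above level $k$ through $W$ and each vertex of $L_k$ through $U$, independently given the colors. Let $A$ consist of $T_k$ and these observations. The influence of the boundary is measured by
\[
  \Delta_k:=\bE\|\pi_k-\wt\pi_k\|_2^2,\qquad\text{where}\quad
  \pi_k:=\bP(\sigma_\rho=\cdot\mid A,\sigma_{L_k}),\quad
  \wt\pi_k:=\bP(\sigma_\rho=\cdot\mid A).
\]
Write $P(i,j):=P_\lambda(j|i)$. An edge $uv$ is always listed with the parent first, and $[\rho,v]$ denotes the path from $\rho$ to $v$.

Let $h_v(i)$ be the likelihood of the observation at $v$ when its color is $i$. Given $A$, the coloring $\sigma$ of $T_k$ has law proportional to
\begin{equation}\label{eq:posterior}
  \prod_{uv}P(\sigma_u,\sigma_v)\prod_v h_v(\sigma_v).
\end{equation}
Let $\sigma'$ be another sample from this law, independent of $\sigma$ given $A$. For each edge set
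\begin{equation}\label{eq:theta}
  \theta_{uv}:=\frac{P(\sigma_u,\sigma_v)P(\sigma'_u,\sigma'_v)-P(\sigma_u,\sigma'_v)P(\sigma'_u,\sigma_v)}
  {P(\sigma_u,\sigma_v)P(\sigma'_u,\sigma'_v)+P(\sigma_u,\sigma'_v)P(\sigma'_u,\sigma_v)}.
\end{equation}
The first product is almost surely positive, so this is well defined. Note that $\theta_{uv}=0$ if the replicas agree at $u$ or at $v$.

We need one fact about the Ising model. Its proof is in Appendix~\ref{app:ising}.

\begin{lemma}[Ising bound]\label{lem:ising}
Fix a finite tree $T_k$ and numbers $t_e\in[-1,1]$ on its edges. If $s\in\{\pm1\}^{T_k}$ has law proportional to $\prod_{uv}(1+t_{uv}s_us_v)$, then
\[
  \bE\bigl[\bE[s_\rho\mid s_{L_k}]^2\bigr]\le2\sum_{v\in L_k}\prod_{e\in[\rho,v]}t_e^2.
\]
\end{lemma}

\begin{proposition}[Path bound]\label{prop:paths}
For all channels $W$ and $U$,
\[
  \Delta_k\le2\,\bE\sum_{v\in L_k}\prod_{e\in[\rho,v]}\theta_e^2.
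\]
\end{proposition}

\begin{proof}
Let $x_v^+$ be the larger and $x_v^-$ the smaller of $\sigma_v,\sigma'_v$. Define the sign $s_v$ by $(\sigma_v,\sigma'_v)=(x_v^{s_v},x_v^{-s_v})$, using an independent fair coin when $\sigma_v=\sigma'_v$. In the product of two copies of \eqref{eq:posterior}, the vertex $v$ contributes $h_v(x_v^+)h_v(x_v^-)$, which does not involve $s$. So, given $(A,x)$, the law of $s$ is proportional to
\[
  \prod_{uv}P(x_u^{s_u},x_v^{s_v})\,P(x_u^{-s_u},x_v^{-s_v}).
\]
The factor of the edge $uv$ depends on $s$ only through $s_us_v$, and its two values are the two products in \eqref{eq:theta}. Hence it is proportional to $1+t_{uv}s_us_v$, where $t_{uv}$ is a function of $x$ and $t_{uv}^2=\theta_{uv}^2$. Thus Lemma~\ref{lem:ising} applies conditionally on $(A,x)$.

Put $\pi'_k:=\bP(\sigma'_\rho=\cdot\mid A,\sigma'_{L_k})$. Given $A$, the vectors $\pi_k$ and $\pi'_k$ are i.i.d.\ with mean $\wt\pi_k$, so $\bE\|\pi_k-\pi'_k\|_2^2=2\Delta_k$. Let $\delta_1,\dots,\delta_q$ be the standard basis of $\mathbb R^q$. Since the replicas are independent given $A$,
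\[
  \pi_k-\pi'_k=\bE\bigl[\delta_{\sigma_\rho}-\delta_{\sigma'_\rho}\bigm|A,\sigma_{L_k},\sigma'_{L_k}\bigr]
  =\bE\bigl[s_\rho(\delta_{x_\rho^+}-\delta_{x_\rho^-})\bigm|A,\sigma_{L_k},\sigma'_{L_k}\bigr].
\]
The triple $(A,x,s_{L_k})$ determines $(A,\sigma_{L_k},\sigma'_{L_k})$, and $\|\delta_{x_\rho^+}-\delta_{x_\rho^-}\|_2^2\le2$. Jensen's inequality therefore gives
\[
  \Delta_k\le\bE\bigl[\bE[s_\rho\mid A,x,s_{L_k}]^2\bigr],
\]
and Lemma~\ref{lem:ising} finishes the proof.
\end{proof}

Next we bound the edge weights. Define
\[
  \alpha:=\lambda+\frac{1-\lambda}{q},\qquad \beta:=\frac{1-\lambda}{q},\qquad
  m:=\max\{\lambda,q^{-1}\},\qquad \kappa:=\frac{\lambda^2}{\alpha^2+\beta^2}.
\]
Here $\alpha$ and $\beta$ are the diagonal and off-diagonal entries of $P$. The larger of them is at least $m$, so
\begin{equation}\label{eq:kappa}
  \kappa\le\lambda^2/m^2\le q^2\lambda^2.
\end{equation}

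\begin{lemma}[Edge weights]\label{lem:edge}
For every edge $uv$, we have $\theta_{uv}^2\le2\kappa$ and
$\bE\bigl[\theta_{uv}^2\bigm|A,\sigma_{[\rho,u]},\sigma'_{[\rho,u]}\bigr]\le\kappa$.
\end{lemma}

\begin{proof}
Let $(\sigma_u,\sigma'_u)=(i,j)$. We may assume that $i\ne j$. Let $B$ be the event that $\sigma_v$ and $\sigma'_v$ both lie in $\{i,j\}$.

Outside $B$, the products in \eqref{eq:theta} are either equal or are $\alpha\beta$ and $\beta^2$ in some order. So $\theta_{uv}^2\le\lambda^2/(\alpha+\beta)^2\le\kappa$ there. On $B$, either $\sigma_v=\sigma'_v$ and $\theta_{uv}=0$, or the products are $\alpha^2$ and $\beta^2$ in some order and
\[
  \theta_{uv}^2=\kappa\,\frac{(\alpha+\beta)^2}{\alpha^2+\beta^2}\le2\kappa.
\]
This proves the first claim.

For the second, let $g_a$ be the likelihood of all observations at or below $v$ given $\sigma_v=a$. Under the conditioning, the outcome $(\sigma_v,\sigma'_v)=(a,a')$ has probability proportional to the weight $P(i,a)P(j,a')g_ag_{a'}$. The event $B$ has weight
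\[
  (\alpha g_i+\beta g_j)(\beta g_i+\alpha g_j)\ge(\alpha+\beta)^2g_ig_j,
\]
and the part of $B$ where $\sigma_v\ne\sigma'_v$ has weight $(\alpha^2+\beta^2)g_ig_j$. So $\theta_{uv}^2$ averages to at most $\kappa$ on $B$ as well.
\end{proof}

\section{Uniqueness and boundary irrelevance results}\label{sec:results}

Theorem~\ref{thm:main} follows from two estimates on $\Delta_k$.

\begin{theorem}[Low SNR]\label{thm:low}
For all channels $W$ and $U$, we have $\Delta_k\le2(d\kappa)^k$.
\end{theorem}

\begin{theorem}[High SNR]\label{thm:high}
If $d\lambda^2>1$, $W$ is any channel and $U$ is a non-trivial FMS channel, then
\begin{equation}\label{eq:high}
  \limsup_{k\to\infty}\Delta_k^{1/k}\le2qd\kappa\exp\Bigl(-\frac{d\lambda^2-1}{6m}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorems~\ref{thm:low} and~\ref{thm:high}]
We first check that $\Delta_k\to0$ whenever $U$ is a non-trivial FMS channel. If $d\lambda^2<q^{-2}$, then $d\kappa<1$ by \eqref{eq:kappa}, and Theorem~\ref{thm:low} applies. In the other regime, $r:=(d\lambda^2-1)/(6m)$ exceeds $9\log q$. By \eqref{eq:kappa}, $d\kappa\le(1+6mr)/m^2\le q^2+6qr$. So the right side of \eqref{eq:high} is at most $2q^2(q+6r)e^{-r}$. This decreases in $r\ge1$, so, using $\log q\le q/2$, it is at most
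\[
  2(q+54\log q)\,q^{-7}\le56\,q^{-6}<1.
\]

\textbf{Boundary irrelevance.} Take $U=W$, so that $A=(T_k,\omega_{T_k})$. The mutual information in \eqref{eq:bi} equals $\bE[H(\wt\pi_k)-H(\pi_k)]$. It tends to $0$ because the entropy $H$ is uniformly continuous on the simplex.

\textbf{Stability.} Take $W$ trivial. Then $\wt\pi_k$ is the posterior for $\BP^k(U)$. The noisy observations add nothing once $\sigma_{L_k}$ is known, so $\pi_k$ is the posterior for $\BP^k(\Id)$. By the Markov property,
\[
  \pi_k=\bP(\sigma_\rho=\cdot\mid T,\sigma_{L_k},\sigma_{L_{k+1}},\dots).
\]
This is a bounded reverse martingale, so it converges almost surely. Since $\Delta_k\to0$, the posteriors $\wt\pi_k$ converge in law to the same limit.
\end{proof}

\subsection{Low SNR}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Apply the second bound of Lemma~\ref{lem:edge} to the edges of $[\rho,v]$ in turn, starting from the last. This gives $\bE[\prod_{e\in[\rho,v]}\theta_e^2\mid A]\le\kappa^k$ for each $v\in L_k$. Now use Proposition~\ref{prop:paths} and $\bE|L_k|=d^k$.
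\end{proof}

\subsection{High SNR}

The Bhattacharyya coefficient of two probability measures is $Z(Q,Q'):=\int\sqrt{dQ\,dQ'}\in[0,1]$. It is multiplicative over product measures. Suppose that a finite random variable with prior $\mu$ is observed through conditional laws $Q_\tau$, and let $p$ be its posterior. Then Bayes' rule gives
\begin{equation}\label{eq:bayes}
  \bE\sqrt{p(\tau)p(\tau')}=\sqrt{\mu(\tau)\mu(\tau')}\;Z(Q_\tau,Q_{\tau'}).
\end{equation}

For a child $c$ of a vertex $u\in L_{k-n}$, let $A_c$ be the part of $A$ in the subtree rooted at $c$, that is, its shape and its observations. The law $Q_{n,i}$ of $A_c$ given $\sigma_u=i$ does not depend on $k$. Define
\[
  z_n:=\max_{i\ne j}Z(Q_{n,i},Q_{n,j}).
\]
Put $d_*:=d-1$ for the regular tree and $d_*:=d$ for the Poisson tree. In both cases,
\begin{equation}\label{eq:offspring}
  \bE[b(b-1)]=dd_*\qquad\text{and}\qquad \bE[bz^{b-1}]\le d\,e^{-d_*(1-z)}\quad\text{for }z\in[0,1].
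\end{equation}

\begin{lemma}[Paths of disagreement]\label{lem:disagree}
Let $N_k$ be the number of $v\in L_k$ such that $\sigma$ and $\sigma'$ differ at every vertex of $[\rho,v]$. Then
\[
  \bE N_k\le q^{k+1}\prod_{n=1}^k d\,e^{-d_*(1-z_n)}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the prior law of the colors along a path of length $k$ from the root. Fix $\tau,\tau'\in[q]^{k+1}$ in its support, with $\tau_\ell\ne\tau'_\ell$ for all $0\le\ell\le k$.

Condition on $T_k$, and fix a path $\rho=v_0,\dots,v_k$. Let $p$ be the posterior law of its colors given $A$. The replicas color this path by $\tau$ and $\tau'$ with probability
\begin{equation}\label{eq:onepath}
  \bE[p(\tau)p(\tau')\mid T_k]\le\bE\bigl[\sqrt{p(\tau)p(\tau')}\bigm|T_k\bigr]
  \le\sqrt{\mu(\tau)\mu(\tau')}\prod_{\ell=0}^{k-1}\prod_{c}\zeta_c(\tau_\ell,\tau'_\ell).
\end{equation}
Here $c$ runs over the children of $v_\ell$ other than $v_{\ell+1}$, and $\zeta_c(i,j)$ is the Bhattacharyya coefficient between the laws of $A_c$ given $T_k$ and parent color $i$ or $j$. The last step uses \eqref{eq:bayes} and multiplicativity. Indeed, given the colors on the path, these $A_c$ and the observations on the path are independent, and the latter contribute a factor at most $1$.

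The number $\zeta_c(i,j)$ depends only on the shape of the subtree at $c$. This shape is independent of the parent's color, so $\zeta_c(i,j)$ has mean $Z(Q_{k-\ell,i},Q_{k-\ell,j})$, which is at most $z_{k-\ell}$ for $i\ne j$. Now sum \eqref{eq:onepath} over paths and average over $T_k$, one generation at a time. If $v_\ell$ has $b$ children, there are $b$ choices of $v_{\ell+1}$. Each leaves $b-1$ side subtrees, independent of one another and of the subtree at $v_{\ell+1}$. Hence the expected number of paths colored by $(\tau,\tau')$ is at most
\[
  \sqrt{\mu(\tau)\mu(\tau')}\prod_{n=1}^k\bE[bz_n^{b-1}].
\]
Apply \eqref{eq:offspring} and sum over $\tau,\tau'$, using $\bigl(\sum_\tau\sqrt{\mu(\tau)}\bigr)^2\le q^{k+1}$.
\end{proof}

It remains to show that each side subtree carries some information. The proof is in Appendix~\ref{app:majority}.

\begin{lemma}[Majority]\label{lem:majority}
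If $d\lambda^2>1$ and $U$ is a non-trivial FMS channel, then
\[
  \liminf_{n\to\infty}d_*(1-z_n)\ge\frac{d\lambda^2-1}{6m}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Only the paths counted by $N_k$ contribute in Proposition~\ref{prop:paths}. Each has weight at most $(2\kappa)^k$ by Lemma~\ref{lem:edge}. So Lemma~\ref{lem:disagree} gives
\[
  \Delta_k\le2(2\kappa)^k\,\bE N_k\le2q\prod_{n=1}^k\bigl(2qd\kappa\,e^{-d_*(1-z_n)}\bigr).
\]
Take $k$-th roots and apply Lemma~\ref{lem:majority}.
\end{proof}

\appendix

\section{Proofs in Section~\ref{sec:replicas}}\label{app:ising}

\begin{proof}[Proof of Lemma~\ref{lem:ising}]
The sign $s_\rho$ is uniform, and each child $c$ of a vertex $u$ independently copies $s_u$ with probability $(1+t_{uc})/2$. Let $Q_u^\pm$ be the law of the signs on the part of $L_k$ at or below $u$, given $s_u=\pm1$. Put $Z_u:=Z(Q_u^+,Q_u^-)$. For $u\in L_k$ we have $Z_u=0$. For other $u$, the law $Q_u^\pm$ is the product, over the children $c$, of the mixtures $\frac{1\pm t_{uc}}2Q_c^++\frac{1\mp t_{uc}}2Q_c^-$.

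For $y,y'\ge0$ and $|t|\le1$, concavity of the square root gives
\begin{align*}
  \sqrt{\bigl(\tfrac{1+t}2y+\tfrac{1-t}2y'\bigr)\bigl(\tfrac{1-t}2y+\tfrac{1+t}2y'\bigr)}
  &=\sqrt{t^2yy'+(1-t^2)\bigl(\tfrac{y+y'}2\bigr)^2}\\
  &\ge t^2\sqrt{yy'}+(1-t^2)\tfrac{y+y'}2.
\end{align*}
Summing over outcomes, the two mixtures for the child $c$ have Bhattacharyya coefficient at least $1-t_{uc}^2(1-Z_c)$. By multiplicativity, $1-Z_u\le\sum_ct_{uc}^2(1-Z_c)$. Iterating,
\[
  1-Z_\rho\le\sum_{v\in L_k}\prod_{e\in[\rho,v]}t_e^2.
\]
Finally, with $\bar s:=\bE[s_\rho\mid s_{L_k}]$, identity \eqref{eq:bayes} gives $Z_\rho=\bE\sqrt{1-\bar s^2}\le1-\frac12\bE\bar s^2$.
\end{proof}

\section{Proofs in Section~\ref{sec:results}}\label{app:majority}

\begin{proof}[Proof of Lemma~\ref{lem:majority}]
Fix $i\ne j$ and let $f:=\one_{\{i\}}-\one_{\{j\}}$, so that $Pf=\lambda f$. Since $U$ is non-trivial and FMS, some measurable set $F$ has $U(F|i)\ne U(F|j)$. If $\gamma$ is the transposition of $i$ and $j$, the bounded function
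\[
  \varphi:=\frac{\one_F-\one_{\gamma F}}{U(F|i)-U(F|j)}
\]
has mean $f(a)$ under $U(\cdot|a)$ for every $a\in[q]$.

Let $c$ be a child of $u\in L_{k-n}$, and write $\bE_a$ for expectation given $\sigma_u=a$. With $\nu_w$ the observation at $w$, consider the following function of $A_c$:
\[
  S:=\frac1{d^{n-1}\lambda^n}\sum_w\varphi(\nu_w),
\]
where $w$ runs over the vertices of $L_k$ at or below $c$. Then $\bE_aS=f(a)$.

Expand $S^2$ as a sum over ordered pairs $(w,w')$, and let $a\in\{i,j\}$. The pairs with $w=w'$ contribute at most $d\|\varphi\|_\infty^2(d\lambda^2)^{-n}=o(1)$ to $\bE_aS^2$. For $w\ne w'$, suppose that the last common ancestor $y$ is at distance $\ell$ from $u$, where $1\le\ell\le n-1$. Given the tree, the mean of $\varphi(\nu_w)\varphi(\nu_{w'})$ is
\[
  \lambda^{2(n-\ell)}\,\bE_af(\sigma_y)^2
  =\lambda^{2(n-\ell)}\Bigl(\frac2q+\lambda^\ell\Bigl(1-\frac2q\Bigr)\Bigr)\le3m\,\lambda^{2(n-\ell)},
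\]
because $|\lambda|(1-2/q)\le m$ for all $\lambda\in[-\frac1{q-1},1]$. By \eqref{eq:offspring}, the expected number of such pairs is $d^{\ell-1}\cdot dd_*\cdot d^{2(n-\ell-1)}$. Therefore
\[
  \bE_aS^2\le3md_*\sum_{\ell\ge1}(d\lambda^2)^{-\ell}+o(1)=\frac{3md_*}{d\lambda^2-1}+o(1).
\]

Write $Q:=Q_{n,i}$ and $Q':=Q_{n,j}$. By the Cauchy--Schwarz inequality,
\begin{align*}
  4=(\bE_iS-\bE_jS)^2
  &\le\int S^2\bigl(\sqrt{dQ}+\sqrt{dQ'}\bigr)^2\int\bigl(\sqrt{dQ}-\sqrt{dQ'}\bigr)^2\\
  &\le4\,(\bE_iS^2+\bE_jS^2)\,\bigl(1-Z(Q,Q')\bigr).
\end{align*}
Hence $d_*(1-Z(Q,Q'))\ge(d\lambda^2-1)/(6m)-o(1)$ for each of the finitely many pairs $i\ne j$.
\end{proof}

\section{Discussions}\label{app:discuss}

\paragraph{Constants.}
On the way to Theorem~\ref{thm:main}, \cite{GP23} gives finer sufficient conditions in terms of two constants defined as suprema of ratios of Hessians. In our proof the closed-form bounds of Theorems~\ref{thm:low} and~\ref{thm:high} take their place. We do not claim that these bounds contain the finer conditions for every $(q,\lambda,d)$.

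\paragraph{Asymmetric channels.}
The survey $W$ is arbitrary in Theorems~\ref{thm:low} and~\ref{thm:high}. The symmetry of $U$ served only to construct $\varphi$ in Appendix~\ref{app:majority}, and such a function exists whenever the $q$ measures $U(\cdot|a)$ are linearly independent. Both conclusions of Theorem~\ref{thm:main} therefore hold for all such channels. For initial channels of full rank, \cite{GP23} obtains this extension by a further degradation argument.

\paragraph{Asymmetric models.}
The proofs of Proposition~\ref{prop:paths} and Lemma~\ref{lem:disagree} apply verbatim to any transition matrix $P$. Only Lemmas~\ref{lem:edge} and~\ref{lem:majority} use the form of the Potts channel. The method may therefore be useful for the models of \cite{CS21}.

\end{document}
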